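# Exact threshold for self-focusing collapse in coherent light scattering with condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the mutual focusing of a Bose condensate and its coherently scattered light can shrink both to zero radius. We treat the time-dependent Maxwell and Gross–Pitaevskii equations without expanding in the scattered field and without a steady-state approximation. For blue detuning we prove that such complete collapse is impossible at any bounded photon flux. For red detuning it is impossible below a critical flux, which is independent of the pump intensity and of the trap. The threshold is sharp: for every line density and pump intensity we construct a solution that collapses in finite time as Raman gain raises its flux to the critical value. For a typical rubidium condensate, closed-form bounds fix this value to within 2%.

*Introduction.* — A beam in a Kerr medium can collapse only if its power reaches a critical value, set by the Townes profile [1,2]. For a pulse, the focus moves through the medium [3]. This theory assumes that the refractive index follows the local intensity instantly.

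In superradiant scattering from a condensate [4], the index changes because atoms move, and the beam is amplified while it is focused. Zhu, Deng, Hagley, and Huang [5] predicted self-focusing in this setting. They expanded the atomic response to third order in the scattered field and integrated the resulting equation numerically. They found focusing for both signs of the pump detuning, stronger for red, and argued that for red detuning the compression of the cloud makes the process run away. A third-order expansion cannot follow such a run-away, and no threshold was obtained.

In this work we find the exact threshold for complete collapse in the underlying equations, and show that such collapse occurs for red detuning only. Earlier treatments of propagation in superradiance, such as Ref. [6], fix the transverse profile. Filamentation and mutual guiding of light and matter waves without Raman gain were studied in Refs. [7,8].

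Our exclusion of collapse extends the variance method [9,10] to two evolution variables, time for the atoms and distance for the light. Our construction uses the lens transformation [11] and Merle's backward integration from the singularity [12]. The closest constructions for perturbed Schrödinger equations [13,14] rely on a unique, nondegenerate ground state. We do not know that property for the present system, and we avoid it by selecting the ground state that responds most strongly to the pump.

*Theory.* — We use Eqs. (1) and (2) of Ref. [5]. A uniform pump runs along the axis of a cylindrically symmetric condensate of length $L$. The scattered field $\epsilon$, normalized to the pump, runs against it. The amplitude $\psi_m$ describes atoms of mass $M$ and momentum $2m\hbar k$, where $m$ ranges over any finite set of consecutive integers. As in Eq. (5) of that work, retardation is dropped and the refractive term contains the total density. We take the far-detuned limit $\Gamma/|\delta|\to0$.

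Let $\kappa_0$ and $g_0$ be the atom–field coupling and the pump saturation parameter of Ref. [5], and let $a_s>0$ be the scattering length. Define

$$\ell=\frac{2k\kappa_0}{|\delta|},\qquad g=\frac{8\pi a_s}{\ell},\qquad A^2=\frac{2Mg_0|\delta|}{\hbar},\qquad \sigma=\operatorname{sgn}\delta .$$

We set $t=\hbar t_{\rm lab}/2M$, $z=(L-z_{\rm lab})/2k$ and $E=A\epsilon$, and multiply each $\psi_m$ by $\sqrt\ell$. In a rotating frame the equations become

$$i\partial_t\psi_m=\frac{\delta H}{\delta\psi_m^*},\qquad i\partial_zE=\frac{\delta H}{\delta E^*},\tag{1}$$

with

$$\begin{aligned}
H&=F+R+\Omega^2I_a+\sum_m d_m\|\psi_m\|^2,\\
F&=K+\sigma\int n|E|^2+\frac g2\int\Big\langle\Big|\sum_m\psi_me^{im\vartheta}\Big|^4\Big\rangle_\vartheta,\\
R&=2\sigma A\,\mathrm{Re}\int E^*B .
\end{aligned}\tag{2}$$

Integrals, gradients and norms refer to the transverse coordinate $\mathbf x$, with $\rho=|\mathbf x|$ and $\|\cdot\|$ the $L^2$ norm. The density is $n=\sum|\psi_m|^2$ and the grating is $B=\sum\psi_m\psi_{m+1}^*$. The constant $\Omega$ is the scaled trap frequency, and the $d_m$ are recoil detunings. We also write

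$$K=K_a+K_E=\sum_m\|\nabla\psi_m\|^2+\|\nabla E\|^2,\qquad I_a=\int\rho^2n,\qquad I_E=\int\rho^2|E|^2 .$$

The scaled line density is $N=\int n$ and the scaled flux is $P=\|E\|^2$. The physical line density is $N/\ell$, and the photon flux is $\Phi=Pv_R/\ell$ with $v_R=\hbar k/M$.

All transverse profiles are radial. A solution is a continuous function of $(t,z)$ with values in the space $\Sigma$ of profiles $f$ for which $f$, $\nabla f$ and $\rho f$ are square integrable. Its dual is $\Sigma^*$. The identities below extend from smooth fields to $\Sigma$ by the usual regularization [15]. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants.

Let $D_E=\mathrm{Im}\int E^*\,\mathbf x\cdot\nabla E$, and let $D_a$ be the corresponding sum over the $\psi_m$. Equation (1) gives

$$\partial_tI_a=4D_a,\qquad \partial_zI_E=4D_E+S,\qquad S=2\sigma A\,\mathrm{Im}\int\rho^2E^*B,\tag{3}$$

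$$\partial_tD_a+\partial_zD_E=2F+R-2\Omega^2I_a .\tag{4}$$

To obtain Eq. (4), note that $\partial_tD_a$ is the derivative of $H$ at $\lambda=1$ under $\psi_m\to\lambda\psi_m(\lambda\mathbf x)$. Likewise, $\partial_zD_E$ is its derivative under the same dilation of $E$. When all fields are dilated together, $F$, $R$ and $I_a$ scale as $\lambda^2$, $\lambda$ and $\lambda^{-2}$.

Integrating $\partial_\rho n$ inward from infinity gives the radial bound $\rho n\le\sqrt{NK_a}/\pi$ [16]. Since $|B|\le n$,

$$|S|\le2A\sqrt{I_E}\,\|\rho B\|,\qquad \|\rho B\|^2\le\frac N\pi\sqrt{K_aI_a}.\tag{5}$$

We now define the critical flux. For an atomic profile $u$ and an optical profile $f$, put

$$F_0(u,f)=U+\|\nabla f\|^2-X,\qquad U=\|\nabla u\|^2+\frac g2\|u\|_4^4,\qquad X=\int|uf|^2 .$$

Let $P_c(N)$ be the largest $P$ such that $F_0\ge0$ whenever $\|u\|^2\le N$ and $\|f\|^2\le P$. It is finite, because $-\nabla^2-|u|^2$ always has a bound state in two dimensions. It depends only on $N$ and $g$.

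The Townes profile $Q$ has $\|Q\|^2=\|\nabla Q\|^2=\frac12\|Q\|_4^4=N_T\approx11.70$, and every $f$ obeys $\|f\|_4^4\le2\|f\|^2\|\nabla f\|^2/N_T$ [2]. Set $P_*=N_T(g+N_T/N)$. Then $U\ge P_*\|u\|_4^4/2N_T$, and so

$$X\le2\sqrt{P/P_*}\,\sqrt U\,\|\nabla f\|.\tag{6}$$

Hence $P_c\ge P_*$ for all $N$. Also $F_0(Q,bQ)=N_T(1+g-b^2)$, so that

$$N_T\Big(g+\frac{N_T}{N}\Big)\le P_c(N)\le N_T(g+1)\qquad(N\ge N_T).\tag{7}$$

A *front* is a twice continuously differentiable arc in the $(t,z)$ plane. A solution defined on one side of a front *collapses completely* there if $I_a+I_E\to0$ uniformly as the front is approached, while $N$ and $P$ stay bounded away from zero. This covers a fixed focus, a moving focus, and simultaneous collapse along the cloud. Our results are the following.

**(i)** *Suppose that $N\le\bar N$ and $P\le\bar P$ throughout a solution. Suppose also that the detuning is blue, or that it is red and $\bar P<P_c(\bar N)$. Then the solution does not collapse completely on any front. Moreover, on every rectangle of duration $T$ and length $Z$,*

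$$c\,\langle K\rangle\le\frac{A^2\bar P}{2g}+2\Omega^2\bar I_a+\frac{\pi^2}{c}\Big(\frac{\bar I_a}{T^2}+\frac{\bar I_E}{Z^2}\Big).\tag{8}$$

*Here $\bar I_a$ and $\bar I_E$ are maxima over the rectangle, and the average has weight $\omega^2=(4/TZ)\sin^2(\pi t/T)\sin^2(\pi z/Z)$. The constant $c>0$ depends only on $\bar N$, $\bar P$ and $g$. One may take $c=1$ for blue detuning, and $c=1-\sqrt{\bar P/P_*(\bar N)}$ for red detuning when this is positive.*

**(ii)** *Take red detuning and the orders $m=0,1$ retained in Ref. [5]. For all $N,g,A,\mu>0$ and all $\Omega,d_0,d_1$, there is a solution with line density $N$ that depends on $(t,z)$ only through $s=t+\mu z$. It is defined on an interval $s_0\le s<0$, and*

$$\sqrt{I_a}\asymp\sqrt{I_E}\asymp|s|,\qquad P_c(N)-P=\frac{\|\psi_0\|^2}{\mu}\asymp s^2 .\tag{9}$$

Thus $P_c(N)$ is exactly the least peak flux at which complete collapse occurs. Result (i) places no condition on the seed, so it applies to an internally generated field. In (ii) the flux stays below $P_c$ until the collapse, at which all atoms have recoiled.

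*Absence of collapse.* — For $P\le P_c$, applying the definition of $P_c$ to $(u,f\sqrt{P_c/P})$ gives

$$F_0\ge(1-P/P_c)\,U.\tag{10}$$

Equation (6) also gives $\|\nabla f\|^2\le2F_0+4(P/P_*)U$. Below threshold we therefore have $F_0\ge c(\|\nabla u\|^2+\|\nabla f\|^2)$ with $0<c\le1$. The explicit value of $c$ in (i) follows directly from Eq. (6).

By Parseval's identity, the angular average in Eq. (2) is at least $n^2+2|B|^2$. Taking $u=\sqrt n$, for which $\|\nabla u\|^2\le K_a$, we find

$$F\ge cK+g\|B\|^2.\tag{11}$$

This holds with $c=0$ at the threshold, and with $c=1$ for blue detuning. The last term, the collision energy of the grating, controls the Raman term because $|R|\le2A\sqrt P\,\|B\|$. Equation (4) becomes

$$\partial_tD_a+\partial_zD_E\ge2cK-\frac{A^2\bar P}{2g}-2\Omega^2I_a.\tag{12}$$

Multiply by $\omega^2$ and integrate by parts. Since $D_a^2\le K_aI_a$, we have $2|\omega\,\partial_t\omega\,D_a|\le c\,\omega^2K_a+(\partial_t\omega)^2I_a/c$, and similarly for the light. This proves Eq. (8).

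Now suppose that complete collapse occurs. Locally the front is a graph $t=b(z)$ or $z=b(t)$. In the first case use the coordinates $\xi=z$ and $s=\pm[t-b(z)]$, with $s<0$ on the side of the solution. Then $\partial_t=p\,\partial_s$ and $\partial_z=\partial_\xi+q(\xi)\partial_s$, with $p=\pm1$. In the second case exchange the roles of $t$ and $z$, so that $p=p(\xi)$ and $q=\pm1$.

Choose a smooth bump $\omega(\xi)$ with $\int\omega^2d\xi=1$, and define

$$\mathcal I=\int\omega^2(p^2I_a+q^2I_E)\,d\xi,\qquad \mathcal D=\int\omega^2(pD_a+qD_E)\,d\xi,\qquad \mathcal K=\int\omega^2K\,d\xi .$$

Integrating Eq. (12) by parts in $\xi$ as above gives $\mathcal D'\ge c\mathcal K-C$, where $C$ denotes a constant. Hence $\mathcal D\ge cY-C$, with $Y(s)=\int_{s_0}^s\mathcal K$ for a fixed $s_0<0$. Equations (3) and (5) and Hölder's inequality then give

$$\mathcal I'\ge4cY-C-C\,\mathcal I^{1/2}\mathcal K^{1/4}.\tag{13}$$

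We integrate this over $s<s'<s_1$, using

$$\int_s^{s_1}Y\,ds'=(s_1-s)Y(s)+\int_s^{s_1}(s_1-s')\,\mathcal K\,ds'$$

and Young's inequality

$$C\,\mathcal I^{1/2}\mathcal K^{1/4}\le4c(s_1-s')\mathcal K+C'\,\mathcal I^{2/3}(s_1-s')^{-1/3}.$$

Let $s_1\to0$, and write $\bar{\mathcal I}(s)$ for the supremum of $\mathcal I$ on $[s,0)$. The result is

$$\mathcal I(s)+4c|s|\,Y(s)\lesssim|s|+\big(|s|\,\bar{\mathcal I}(s)\big)^{2/3}.\tag{14}$$

It follows first that $\bar{\mathcal I}\lesssim|s|$, and then that $Y$ is bounded. However, the uncertainty relations $K_aI_a\ge N^2$ and $K_EI_E\ge P^2$ give $\mathcal K\gtrsim1/\mathcal I\gtrsim1/|s|$, so $Y$ diverges. This contradiction proves (i).

*Critical profiles.* — From now on $\sigma=-1$ and $N$ is fixed. Let $\mathcal G$ be the set of nonzero pairs $w=(u,f)$ in $H^1$ with $\|u\|^2\le N$, $\|f\|^2\le P_c$ and $F_0=0$. It is invariant under dilations. We need three properties of this set.

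First, each $w\in\mathcal G$ is a constrained minimizer with $X>0$, so

$$(-\nabla^2+g|u|^2-|f|^2)u=-\nu_1u,\qquad(-\nabla^2-|u|^2)f=-\nu_2f.\tag{15}$$

Each $\nu_i$ is nonnegative, and it vanishes unless the corresponding norm is maximal. The pair $(|u|,|f|)$ also lies in $\mathcal G$, has the same multipliers, and is positive by the maximum principle. Thus $-\nu_1$ and $-\nu_2$ are lowest eigenvalues, and $u$ and $f$ have constant phases.

We have $\nu_2\|f\|^2=U>0$. If $\nu_1$ were zero, $\eta=-\rho u'/u$ would satisfy $\eta'=\eta^2/\rho-\rho V$, where $V=g|u|^2-|f|^2$ and $\int|V|\rho\,d\rho<\infty$. Then $\eta$ could not reach $1/2$ at a large radius, since it would go on to diverge at a finite one. This would give $|u|\gtrsim\rho^{-1/2}$, which is not square integrable. Hence $\nu_1>0$. It follows that $\|u\|^2=N$ and $\|f\|^2=P_c$, and that both profiles decay exponentially.

Second, consider a sequence of pairs with $K$ between two positive constants, squared norms asymptotically at most $(N,P_c)$, and $\limsup F_0\le0$. Radial $H^1$ embeds compactly in $L^4$ [16]. A subsequence therefore has a weak limit with $X>0$ and $F_0\le0$, which belongs to $\mathcal G$. Because the limit has $F_0=0$ and maximal norms, the convergence is strong in $H^1$.

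Applying this to pairs with $F_0<0$, $K=1$ and $P\downarrow P_c$ shows that $\mathcal G$ is not empty. It also shows that $\mathcal G$ is compact up to dilations. All bounds on its elements, including their decay, are uniform when $K$ lies between fixed positive constants.

Third, for a general pair $w$ let $\hat w$ be obtained by normalizing its components to $(N,P_c)$, and put $h(w)=F_0(\hat w)\ge0$. For $K(\hat w)$ between fixed positive constants, there is a $\theta\in(0,1/4]$ such that

$$\operatorname{dist}_{H^1}(\hat w,\mathcal G)\lesssim h(w)^\theta.\tag{16}$$

We use the Łojasiewicz inequality [17]: near a zero of a real-analytic function of finitely many variables, the distance to the zero set is at most a constant times a positive power of the function's modulus. The reduction to finitely many variables follows Simon [18].

Near a point of $\mathcal G$, the function $h$ is real analytic. Its Hessian there is $2(-\nabla^2+\nu_i)$ plus a compact form, so it is coercive on a closed subspace of finite codimension. Let $r$ be the coordinate in that subspace and $\zeta$ the remaining coordinates. The analytic implicit function theorem gives a local minimizer $r(\zeta)$ with

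$$h(\zeta,r)-h(\zeta,r(\zeta))\gtrsim\|r-r(\zeta)\|_{H^1}^2 .$$

The Łojasiewicz inequality for $h(\zeta,r(\zeta))$ now proves Eq. (16) locally. By the second property, finitely many such neighborhoods suffice, and $h$ is bounded away from zero outside them.

Finally, for $w\in\mathcal G$ we define the response to the pump by

$$\mathcal L_w=-\nabla^2+2g|u|^2-|f|^2+\nu_1+\frac{\nu_2}{\mu},\qquad\phi_w=\mathcal L_w^{-1}(uf),\qquad\chi(w)=\langle uf,\phi_w\rangle.\tag{17}$$

Equation (15) gives $\mathcal L_w\ge\nu_2/\mu>0$, so $\phi_w$ is well defined, nonzero and exponentially decaying. The susceptibility $\chi$ is continuous and invariant under dilations and phases. It therefore attains its maximum $\chi_*$ at a positive pair $w_*=(u_*,f_*)$.

*Collapse at the critical flux.* — For fields that depend only on $s=t+\mu z$, Eq. (1) is a system of Schrödinger equations with quadratic and cubic terms. Its initial-value problem has a unique solution in $\Sigma$, which continues as long as its $\Sigma$ norm is bounded [15]. It conserves $H$, $N$ and $\mu P+\|\psi_0\|^2$. We fix

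$$\mu P+\|\psi_0\|^2=\mu P_c,\tag{18}$$

so that $P\le P_c$ at all times. A common phase lets us set $d_1=0$.

Introduce the lens variables $\tau=-1/s$ and $\mathbf y=\tau\mathbf x$, with

$$\psi_m=\tau e^{-iy^2/4\tau}v_m(\mathbf y,\tau),\qquad E=\tau e^{-i\mu y^2/4\tau}v_E(\mathbf y,\tau).$$

Then $i\partial_\tau v_m=\delta W/\delta v_m^*$ and $i\mu\,\partial_\tau v_E=\delta W/\delta v_E^*$, where

$$\begin{aligned}
W&=F(v)+R_\tau+\frac{d_0}{\tau^2}\|v_0\|^2+\frac{\Omega^2}{\tau^4}I_a(v),\\
R_\tau&=-\frac{2A}{\tau}\,\mathrm{Re}\int e^{-i\mu y^2/4\tau}v_0^*v_1v_E .
\end{aligned}\tag{19}$$

In the original variables,

$$W=s^2H-s(D_a+\mu D_E)+\tfrac14(I_a+\mu^2I_E).\tag{20}$$

Writing $w=(v_1,v_E)$, we also have

$$F(v)=F_0(w)+\|\nabla v_0\|^2+\int(2g|v_1|^2-|v_E|^2)|v_0|^2+\frac g2\|v_0\|_4^4.\tag{21}$$

For each large integer $j$ we prescribe real data at $\tau=j$. We take $v_0=(A/j)\phi_{w_*}$. For $w$ we take $w_*$, with each component multiplied by a factor $1-O(j^{-2})$ chosen to give line density $N$ and Eq. (18). These data have $W=O(j^{-2})$ and $H=O(1)$.

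We solve backward in $\tau$. Suppose that

$$K(v)\le K_*\quad\text{on }[\tau_1,j],\qquad\tau_1\ge\tau_0,\tag{22}$$

where $K_*$ is chosen below and $\tau_0$ is large. We will improve this bound in four steps. Constants may depend on $K_*$, but not on $j$, $\tau_0$ or $\tau_1$.

*Step 1: radii.* Conservation of $H$ and Eq. (11) with $c=0$ give $F\lesssim1$ in the original variables. We now use an argument of Banica [19]. Multiplying the atomic fields by $e^{ib\rho^2}$ changes $F$ to $F+4bD_a+4b^2I_a$, which must be nonnegative for every real $b$. Hence $D_a^2\le FI_a$, and in the same way $D_E^2\le FI_E$.

Equation (3) gives $|\partial_s\sqrt{I_a}|\lesssim1$, so $I_a\lesssim s^2$. With Eq. (22) this implies $K_aI_a\lesssim1$. Equations (3) and (5) then give $|\partial_s\sqrt{I_E}|\lesssim1$. Therefore

$$I_a+I_E\lesssim s^2,\qquad\text{that is,}\qquad\|yv\|\lesssim1.\tag{23}$$

Thus $v$ is bounded in $\Sigma$. By the uncertainty relation, its gradient norms are also bounded below.

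*Step 2: closeness to $\mathcal G$.* Equations (10) and (18), with $u=(|v_0|^2+|v_1|^2)^{1/2}$, give $\|v_0\|^2\lesssim F(v)$. In Eq. (21) we have $F_0(w)\ge0$ and $\int|v_Ev_0|^2\lesssim\|v_0\|\,\|\nabla v_0\|$. Consequently $\|v_0\|_{H^1}^2+F_0(w)\lesssim F(v)$.

We differentiate Eq. (20) using Eqs. (3) and (4). The radial bound gives $\|yv_0v_1\|\lesssim\|v_0\|_{H^1}$, and we obtain

$$\frac{dW}{d\tau}=-\frac{R_\tau}{\tau}+O\big(\tau^{-3}\|v_0\|_{H^1}+\tau^{-5}\big).\tag{24}$$

Let $\Lambda$ be the maximum of $\tau\sqrt{F(v)}$ on $[\tau_1,j]$. Then $|R_\tau|\lesssim\Lambda\tau^{-2}$, and integrating Eq. (24) from $j$ gives $\Lambda^2\lesssim1+\Lambda$. Hence

$$\|v_0\|_{H^1}\lesssim\tau^{-1},\qquad h(w)\lesssim\tau^{-2}.\tag{25}$$

By Eq. (16), for each $\tau$ there is a $w_\tau\in\mathcal G$ within $O(\tau^{-2\theta})$ of $w(\tau)$ in $H^1$. At $\tau=j$ we take $w_j=w_*$.

The squared norms of $w$ fall short of $(N,P_c)$ by $\|v_0\|^2$ and $\|v_0\|^2/\mu$. With the multipliers of $w_\tau$, Eq. (15) therefore gives

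$$F_0(w)=h+(\nu_1+\nu_2/\mu)\|v_0\|^2+O(\tau^{-2-2\theta}).$$

The phase factor in $R_\tau$ can be dropped to the same accuracy, because

$$\|(e^{-i\mu y^2/4\tau}-1)v_1v_E\|_{4/3}\lesssim\tau^{-1/2}\|yv_1\|\,\|v_E\|_4 .$$

Put $G=\tau^2W$ and $r=\tau v_0-A\phi_{w_\tau}$. Completing the square in Eqs. (19) and (21) yields

$$G=\tau^2h+\langle r,\mathcal L_{w_\tau}r\rangle-A^2\chi(w_\tau)+O(\tau^{-2\theta}).\tag{26}$$

In particular, $G(j)=-A^2\chi_*+O(j^{-2\theta})$.

*Step 3: averaging the Raman energy.* To control the width we need $\sqrt h$ to be integrable in $\tau$, and Eq. (25) just fails to give this. Let $\gamma=2\theta/5$. Consider a block $T\le\tau\le T+T^\gamma$ inside $[\tau_1,j]$, and write $w_T=(u,f)$.

Define $\nu_1(\tau)$ and $\nu_2(\tau)$ by the Rayleigh quotients of Eq. (15) evaluated on $w(\tau)$. They differ from the multipliers of $w_\tau$ by $O(\tau^{-2\theta})$. Step 2 and the equations of motion give

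$$\|i\partial_\tau v_1+\nu_1v_1\|_{\Sigma^*}+\|i\mu\,\partial_\tau v_E+\nu_2v_E\|_{\Sigma^*}\lesssim T^{-5\gamma}.$$

Set $\alpha=\int_T^\tau\nu_1$ and $\beta=\int_T^\tau\nu_2/\mu$. Across the block, $e^{-i\alpha}v_1$ and $e^{-i\beta}v_E$ change by $O(T^{-4\gamma})$ in $\Sigma^*$ and remain bounded in $\Sigma$. The inequalities $\|\varphi\|^2\le\|\varphi\|_\Sigma\|\varphi\|_{\Sigma^*}$ and $\|\varphi\|_4^2\lesssim\|\varphi\|\,\|\nabla\varphi\|$ then show that

$$\|e^{-i\alpha}v_1-u\|_4+\|e^{-i\beta}v_E-f\|_4\lesssim T^{-\gamma}.\tag{27}$$

The potentials in Eq. (15) thus change by $O(T^{-\gamma})$ in $L^2$. By the variational principle their lowest eigenvalues, and hence the $\nu_i(\tau)$, change by $O(T^{-\gamma})$.

It follows that $\tilde v=e^{-i(\alpha+\beta)}v_0$ satisfies

$$i\partial_\tau\tilde v=\mathcal L_{w_T}\tilde v-\frac AT\,uf+O_{\Sigma^*}(T^{-1-\gamma}).\tag{28}$$

Take the inner product with $\phi_{w_T}$ and average over the block. By Eq. (25), the time derivative contributes $O(T^{-1-\gamma})$. The average of $\langle uf,\tilde v\rangle$ is therefore $A\chi(w_T)/T+O(T^{-1-\gamma})$. By Eq. (27), the average of $\tau^2R_\tau$ is $-2A^2\chi(w_T)+O(T^{-\gamma})$.

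Equation (24) now reads $G'=(2G-\tau^2R_\tau)/\tau+O(\tau^{-2})$, and both $G$ and $\tau^2R_\tau$ are bounded. Integration over the block gives

$$G(T+T^\gamma)-G(T)=2T^{\gamma-1}\big[G(T)+A^2\chi(w_T)+O(T^{-\gamma})\big].\tag{29}$$

By Eq. (26), the bracket is at least $-CT^{-\gamma}$. We sum over consecutive blocks from $\tau$ to $j$. The errors add up to at most a constant times $\int_\tau^\infty T^{-1-\gamma}dT$, and an incomplete last block contributes $O(\tau^{\gamma-1})$. Thus

$$G(\tau)\le-A^2\chi_*+C\tau^{-\gamma}.$$

This is where the choice of $w_*$ is used. Since $\chi(w_\tau)\le\chi_*$, comparison with Eq. (26) gives

$$\tau^2h+\|\tau v_0-A\phi_{w_\tau}\|^2\lesssim\tau^{-\gamma}.\tag{30}$$

*Step 4: the width.* Let $J=\int e^{-y^2}(|v_0|^2+|v_1|^2)$. The total atomic density obeys a continuity equation with no source. Banica's argument, applied to $F_0(\hat w)$ with the phase $be^{-y^2}$, bounds the contribution of $v_1$ to $J'$ by $C\sqrt h$. The contribution of $v_0$ is $O(\tau^{-2})$. Hence $|J'|\lesssim\tau^{-1-\gamma/2}$, and

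$$J(\tau)=J_*+O(\tau^{-\gamma/2}),\qquad J_*=\int e^{-y^2}u_*^2<N.\tag{31}$$

Because $\mathcal G$ is compact up to dilations, $\int e^{-y^2}|u|^2$ tends to $N$ uniformly on $\mathcal G$ as $K\to\infty$. So there is a $K_1$, independent of $K_*$, such that $K\le K_1$ for every element of $\mathcal G$ with $\int e^{-y^2}|u|^2\le(N+J_*)/2$.

Choose $K_*=K_1+1$. For large $\tau_0$, Eq. (31) and Step 2 give $K(w_\tau)\le K_1$, and hence $K(v)\le K_1+\frac12$. This improves Eq. (22), which holds at $\tau=j$. By continuity, the solution exists and obeys all the estimates above on $[\tau_0,j]$, with $\tau_0$ independent of $j$.

It remains to let $j\to\infty$. Put $s_0=-1/\tau_0$. On each compact subinterval of $[s_0,0)$, the solutions are bounded in $\Sigma$ and their derivatives are bounded in $\Sigma^*$. Since $\Sigma$ embeds compactly in $L^2\cap L^4$, a subsequence converges locally uniformly in that space. The limit solves Eq. (1), and by uniqueness it is continuous in $\Sigma$.

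The limit retains $N$, Eq. (18), Eq. (23) and the bound $K\lesssim s^{-2}$. The uncertainty relations then give $I_a\asymp I_E\asymp s^2$. Equation (30) gives $\|\psi_0\|\asymp|s|$. This proves (ii).

*Numerical estimate.* — In physical units, Eq. (7) reads

$$\frac{N_Tv_R}{\ell^2}\Big(8\pi a_s+\frac{N_T}{n_{\rm 1D}}\Big)\le\Phi_c\le\frac{N_Tv_R}{\ell^2}\,(8\pi a_s+\ell),\tag{32}$$

for line densities $n_{\rm 1D}\ge N_T/\ell$. The two bounds coincide when $n_{\rm 1D}=N_T/\ell$.

We insert the rubidium parameters of Ref. [5]: $2\times10^6$ atoms, $L=200\ \mu$m, $a_s=5.29$ nm, $k=8\times10^6\ {\rm m}^{-1}$, $\kappa_0=2.76\times10^{-6}\ {\rm m^2/s}$ and $\delta/2\pi=-2$ GHz. Then $\ell=3.51$ nm, $g=37.8$ and $N=35$, and

$$7.4\times10^8\ {\rm s}^{-1}\le\Phi_c\le7.6\times10^8\ {\rm s}^{-1}.$$

This corresponds to about 0.19 nW. A pulse that transfers all the atoms in 200 $\mu$s has a mean flux about 13 times larger, so the threshold lies within the range of superradiant pulses.

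For a sample $0\le z\le Z$ with $\mu Z<|s_0|$, the solution in (ii) starts from finite-energy data at $t=s_0$. It first collapses at the exit face, while the beam at the entrance still has nonzero width. Its front has speed $v_R/\mu$.

*Conclusion.* — We have found the exact threshold for complete self-focusing collapse in the equations of coherent light scattering from a condensate. Third-order theory gives focusing for both signs of the detuning, but only red detuning permits complete collapse. It requires the flux $\Phi_c$, and it occurs at that flux for every line density and pump intensity.

The collapsing solution needs prepared initial and seed profiles. We do not claim that it is stable, or that every pulse above threshold collapses. Result (i) does not exclude singularities that carry only part of the atoms or the light. The model itself ceases to apply when the radius approaches the wavelength, or when pump depletion and losses matter. It also omits light-assisted collisions, to which the observed red–blue asymmetry of the scattering yield [20] has been attributed [21,22].
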